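\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\Yo}{Y^{\circ}}
\newcommand{\gs}{\geqslant}
\newcommand{\ls}{\leqslant}
\newcommand{\done}{\hfill $\triangleleft$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\title[Mapping Segre-Veronese cones into affine spaces]{Mapping Segre-Veronese cones into\\ affine spaces: a short proof}
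\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 14F20, 14M25}
\keywords{Segre-Veronese varieties, injective morphisms, separating invariants, \'etale cohomology}

\begin{document}

\begin{abstract}
Dufresne and Jeffries gave bounds on the least $s$ for which the affine cone over a Segre-Veronese variety has an injective morphism to $\Aff^s$. We give a short proof in arbitrary characteristic, in which every lower bound comes from one inequality for the Betti numbers of the punctured cone. One of the original bounds is false as stated, as G\"orlach observed, and we prove it under a corrected hypothesis. Another comes out stronger: for a $d$-dimensional Segre-Veronese variety with at least two factors, $s$ is always at least $2d$.
\end{abstract}

\maketitle

\section{Introduction}

However large its embedding dimension, the affine cone over a $d$-dimensional projective variety is mapped injectively to $\Aff^{2d+2}$ by a general linear projection. It is harder to show that no morphism, linear or not, does much better. Motivated by separating invariants, Dufresne and Jeffries \cite{DJ} studied the following problem.

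\begin{ques}
Given an affine variety $Y$, how small can $s$ be if there is an injective morphism $Y\to\Aff^s$?
\end{ques}

Their main theorem \cite[Theorem~1.2]{DJ} concerns cones over Segre-Veronese varieties. We prove it in the form below. The field $\kk$ is algebraically closed, and $p$ denotes $\chara\kk$ if this is positive and $1$ otherwise. We count $1=p^0$ as a power of $p$.

\begin{thm}\label{thm-main}
Let $X=\prod_{i=1}^r\PP^{n_i-1}$, with all $n_i\gs2$, be embedded by $\OO(a_1,\dots,a_r)$, and put $d=\dim X=\sum_{i=1}^r n_i-r$. Let $s$ be the least integer for which the affine cone $Y$ over $X$ has an injective morphism to $\Aff^s$. Then
\begin{enumerate}
\item $s=2d+1=2n_1-1$, if $r=1$ and $a_1$ is not a power of $p$;\label{main-1}
\item $s=2d=2(n_1+n_2)-4$, if $r=2$ and $a_1,a_2$ are powers of $p$;\label{main-2}
\item $s\ls 2d+2$, always;\label{main-3}
\item $s\gs 2d+1$, if $\gcd(a_1,\dots,a_r)$ is not a power of $p$;\label{main-4}
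\item $s\gs 2d$, if $r\gs2$.\label{main-5}
\end{enumerate}
\end{thm}

Parts (\ref{main-1})--(\ref{main-3}) are as in \cite{DJ}, where the assumption $n_i\gs2$ is implicit. Part~(\ref{main-5}) strengthens the bound $s\gs 2d-2n_1+4$, which is stated there when all $a_i$ are powers of $p$. (For $r=1$ that bound reads $s\gs2$, and holds because $\dim Y\gs 2$.)

Part~(\ref{main-4}) is weaker than its counterpart in \cite{DJ}, where $s\gs2d+1$ is asserted as soon as \emph{some} $a_i$ is not a power of $p$. \emph{That assertion is false.} G\"orlach \cite[footnote~1]{Gor} pointed this out over $\CC$, and Example~\ref{eg-counter} extends his counterexample to every characteristic. The error arises in \cite[Section~2.1]{DJ}: the invariants of the group $T\times H$ used there form the coordinate ring for $\OO(a,\dots,a)$ with $a=\operatorname{lcm}(a_1,\dots,a_r)$, rather than for $\OO(a_1,\dots,a_r)$. Those embeddings are covered by (\ref{main-4}). In the cases of the original assertion not covered by (\ref{main-4}) we have $r\gs2$, so (\ref{main-5}) gives $s\gs 2d$, and the example shows that equality can occur. We do not determine all the cases in which it does.

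The lower bounds in \cite{DJ} are found by writing $Y$ as the quotient of a representation and decomposing the separating variety. There are then four arguments: one quoted from \cite{DJ15}, two with local cohomology, and one, for (\ref{main-2}), with \'etale cohomology and a computation of Bruns and Schw\"anzl \cite{BS} for determinantal varieties. Connectedness theorems have since given shorter routes to some of these bounds. Reimers \cite{Rei} uses them for finite groups, and G\"orlach \cite[Theorem~1.2]{Gor} uses them to prove (\ref{main-4}) for linear maps over $\CC$. For such maps he also proves $s\gs 2d+1-\min_i(n_i-1)$ \cite[Theorem~1.4]{Gor}. We know of no earlier proof of (\ref{main-2}) for arbitrary morphisms other than the original one.

Here we work on $Y$ itself, with no group action, and all of the lower bounds are instances of one statement.

\begin{customthm}{\ref{thm-key}}
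Let $Y$ be the affine cone over a smooth connected projective variety of dimension $d$, and let $\ell\neq\chara\kk$ be a prime. If $Y$ has an injective morphism to $\Aff^m$, where $1\ls m\ls 2d$, then $\HH^m_{\text{\rm\'et}}(Y\setminus\{0\},\ZZ/\ell\ZZ)=0$.
\end{customthm}

The proof shows that this group is at least twice as large as itself. It uses only the general properties of \'etale cohomology already needed for (\ref{main-2}) in \cite{DJ}, together with the K\"unneth formula. For a Segre-Veronese variety, the groups with $m=2d-1$ and $m=2d$ are the kernel and cokernel of the $1\times r$ matrix $(a_1\ \cdots\ a_r)$ modulo $\ell$. This gives (\ref{main-5}) and (\ref{main-4}).

Theorem~\ref{thm-key} is a version, for injective maps of cones, of Barth's theorem on subvarieties of small codimension \cite{Barth}; see Ogus \cite{Ogus} and Lyubeznik \cite{Lyu} for algebraic treatments of that theorem. The idea of reaching such results through the diagonal is not new. It appears in the work of Speiser \cite{Spe}, of Deligne and Fulton--Lazarsfeld \cite[Section~9]{FL}, and of Bondarko \cite{Bon}. Counting the equations of the diagonal is the starting point of \cite{DJ15,DJ}. None of these results is used below. Our contribution is the direct argument on the cone and its application to Theorem~\ref{thm-main}.

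Section~\ref{sec-setup} fixes notation and lists the standard facts we need, and Section~\ref{sec-cone} computes the top cohomology of the punctured cone. Section~\ref{sec-upper} contains the upper bounds, which follow the earlier work, and the counterexample. The lower bounds are proved in Section~\ref{sec-lower}.

\section{Set up and notation}\label{sec-setup}

Injectivity always refers to $\kk$-points. The components of an injective morphism $Y\to\Aff^m$ are said to form a \emph{separating set} for $Y$; they need not be homogeneous. For an affine cone $Y$, we write $\Yo=Y\setminus\{0\}$.

\subsection{Segre-Veronese varieties}

A point of the cone $Y$ in Theorem~\ref{thm-main} is represented by a tuple of vectors in $\kk^{n_1}\times\dots\times\kk^{n_r}$. Its coordinates are the values at this tuple of all monomials of multidegree $(a_1,\dots,a_r)$. In particular, each polynomial of this multidegree is a linear form on $Y$.

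\subsection{\'Etale cohomology}

Let $\ell\neq\chara\kk$ be a prime and let $\Lambda=\ZZ/\ell\ZZ$. We write $\HH^i(Z)$ for the \'etale cohomology of a variety $Z$ with coefficients in $\Lambda$, suppressing Tate twists. It is a finite dimensional $\Lambda$-vector space, and for $\kk=\CC$ it may be read as singular cohomology. We have $\HH^*(\Aff^1)=\Lambda$ and $\HH^*(\PP^{n-1})=\Lambda[h]/(h^n)$, where $h$ is the hyperplane class. If $X$ is smooth, connected and projective of dimension $d$, then $\HH^{2d}(X)\cong\Lambda$ and $\HH^i(X)=0$ for $i>2d$. Besides these facts and the Mayer-Vietoris sequence, for which see \cite{Milne}, we use the following.

\begin{enumerate}
\item[(A)] \emph{Affine vanishing.} If $Z$ has dimension $e$ and is a union of $m$ affine open sets, then $\HH^i(Z)=0$ for $i\gs e+m$. The case $m=1$ is \cite[VI.7.2]{Milne}, and Mayer-Vietoris gives the rest by induction.

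\item[(K)] \emph{K\"unneth formula.} For any two varieties, $\HH^*(Z\times Z')\cong\HH^*(Z)\otimes_\Lambda\HH^*(Z')$ \cite[Th.~finitude, 1.11]{SGA45}.

\item[(G)] \emph{Gysin sequence.} If $D\subseteq Z$ is a smooth closed subvariety of pure codimension $c$ lying in the smooth locus of $Z$, there is an exact sequence
\[\HH^{i-2c}(D)\longrightarrow\HH^i(Z)\longrightarrow\HH^i(Z\setminus D)\,,\]
by excision and purity \cite[III.1.27 and VI.5]{Milne}.

\item[(B)] \emph{Gysin sequence of a line bundle.} If $E$ is the complement of the zero section in a line bundle on a smooth variety $X$, with first Chern class $\pm h$, there is a long exact sequence \cite[Section~1]{SGA5}
\[\cdots\to\HH^{i-2}(X)\xrightarrow{\ h\ }\HH^i(X)\to\HH^i(E)\to\HH^{i-1}(X)\xrightarrow{\ h\ }\HH^{i+1}(X)\to\cdots.\]
\end{enumerate}

\section{The punctured cone}\label{sec-cone}

If $Y$ is the cone over a smooth variety $X\subseteq\PP^N$, then $\Yo$ is the complement of the zero section in $\OO_X(-1)$. So $\Yo$ is smooth, and (B) applies to it with $h$ the hyperplane class.

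\begin{lem}\label{lem-cone}
Let $Y$ be the affine cone over a smooth connected projective variety $X$ of dimension $d$. Then
\begin{enumerate}
\item $\HH^{2d+1}(\Yo)\cong\Lambda$, and $\HH^i(\Yo)=0$ for $i\gs 2d+2$;
\item $\HH^i(\Yo\times Y)=0$ for $i\gs 2d+2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i>2d$, sequence (B) gives $\HH^i(\Yo)\cong\HH^{i-1}(X)$, which proves (1).

By (K), the sections $t=0$ and $t=1$ of the projection $\Aff^1\times Y\to Y$ induce the same map on cohomology. Composing them with $(t,y)\mapsto ty$, we see that the identity of $Y$ induces the same map as a constant. Hence $Y$ has the cohomology of a point, and (2) follows from (1) and (K).
\end{proof}

\begin{prop}\label{prop-SV}
For the cone $Y$ of Theorem~\ref{thm-main} there is an exact sequence
\[0\longrightarrow\HH^{2d-1}(\Yo)\longrightarrow\Lambda^r\xrightarrow{\ (a_1\ \cdots\ a_r)\ }\Lambda\longrightarrow\HH^{2d}(\Yo)\longrightarrow0\,.\]
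\end{prop}

\begin{proof}
By (K), we have $\HH^*(X)=\Lambda[h_1,\dots,h_r]/(h_1^{n_1},\dots,h_r^{n_r})$ with each $h_i$ of degree $2$, and the hyperplane class is $h=\sum a_ih_i$. Since $\HH^{2d-1}(X)=0$, sequence (B) identifies $\HH^{2d-1}(\Yo)$ and $\HH^{2d}(\Yo)$ with the kernel and cokernel of $h\colon\HH^{2d-2}(X)\to\HH^{2d}(X)$. The target has basis $\omega=\prod h_i^{n_i-1}$, the source has as a basis the $r$ monomials $\omega/h_i$, and $h\cdot(\omega/h_i)=a_i\omega$.
\end{proof}

\section{Upper bounds on the size of separating sets}\label{sec-upper}

We include proofs of the upper bounds for completeness. The lemma below is the classical projection argument, and the bound and triangular construction for $r=1$ go back to Dufresne \cite[Proposition~5.2.2]{Duf}.

\begin{lem}\label{lem-proj}
Let $Y\subseteq\Aff^M$ be a closed subvariety. If all differences $y-y'$ of points of $Y$ lie in a closed cone $D$ of dimension $e$, then some $e$ linear forms are a separating set for $Y$.
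\end{lem}

\begin{proof}
A general linear form cuts the dimension of a positive dimensional cone by one. So there are $e$ linear forms whose only common zero on $D$ is the origin. If they agree at $y$ and $y'$, then $y-y'=0$.
\end{proof}

\begin{prop}\label{prop-upper}
In the notation of Theorem~\ref{thm-main},
\begin{enumerate}
\item $s\ls 2n_1-1$, if $r=1$ and $a_1\gs2$;
\item $s\ls 2(n_1+n_2)-4$, if $r=2$ and $a_1,a_2$ are powers of $p$;
\item $s\ls 2d+2$, always.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Write $a=a_1$, and consider the $2n_1-1$ forms
\[f_k(x)=\sum_{u\ls v,\ u+v=k}x_u^{a-1}x_v\,,\qquad 2\ls k\ls 2n_1\,.\]
If $x_i$ is the first nonzero entry of $x\in\kk^{n_1}$, then $f_k(x)=0$ for $k<2i$, while
\[f_{2i}(x)=x_i^a\,,\qquad f_{i+j}(x)=x_i^{a-1}x_j+(\text{terms in }x_{i+1},\dots,x_{j-1})\quad\text{for } i<j\ls n_1\,.\]
So the values $f_k(x)$ detect whether $x=0$, and otherwise determine $i$ and $x_i^a$. Multiplying $x$ by an $a$-th root of unity does not change the point of $Y$, so we may regard $x_i$ as known. The remaining $x_j$ are then determined one after another.

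(2): The monomials $x_i^{a_1}y_j^{a_2}$ define a linear map from $Y$ to the variety $Y'$ of $n_1\times n_2$ matrices of rank at most one, and it sends nonzero points to nonzero matrices. As $t\mapsto t^p$ is injective on $\kk$, the image of a nonzero point determines $x$ and $y$ up to scalars. It therefore determines the line of $Y$ through that point, and by linearity the point itself. Thus $Y\to Y'$ is injective. Differences of points of $Y'$ have rank at most two, and the matrices of rank at most two form a cone of dimension $2(n_1+n_2-2)$. Apply Lemma~\ref{lem-proj} to $Y'$.

(3): Apply Lemma~\ref{lem-proj} to $Y$, taking for $D$ the closure of the image of $Y\times Y$ under subtraction.
\end{proof}

\begin{eg}[The original form of part (\ref{main-4}) fails]\label{eg-counter}
Let $a\gs2$, and embed $X=\PP^1\times\PP^{a-1}$ by $\OO(a,1)$, so that $d=a$. Represent a point of $Y$ by a pair $(L,G)$ of binary forms of degrees $1$ and $a-1$. The $2a$ coefficients of $L^aG$ have bidegree $(a,1)$, so they define a morphism $Y\to\Aff^{2d}$ under which only the origin maps to zero. A nonzero binary form of degree $2a-1$ has at most one root of multiplicity $a$ or more. Hence a nonzero product $L^aG$ determines $(L,G)$ up to the substitution $(cL,c^{-a}G)$, which does not change the point of $Y$. The morphism is thus injective, and $s\ls 2d$.

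Whenever $a$ is not a power of $p$, this contradicts the bound $s\gs2d+1$ stated in \cite[Theorem~1.2(4)]{DJ}. The case $a=2$, $\kk=\CC$ is due to G\"orlach \cite[Theorem~1.5 and Section~4]{Gor}.\done
\end{eg}

\section{Lower bounds on the size of separating sets}\label{sec-lower}

\begin{thm}\label{thm-key}
Let $Y$ be the affine cone over a smooth connected projective variety of dimension $d$. If there is an injective morphism $(f_1,\dots,f_m)\colon Y\to\Aff^m$, where $1\ls m\ls 2d$, then $\HH^m(\Yo)=0$.
\end{thm}

\begin{proof}
Put
\[b=\dim\HH^m(\Yo)\,,\qquad q=2d+2+m\,,\qquad P=(Y\times Y)\setminus\{(0,0)\}\,.\]
We estimate $\dim\HH^q(P)$ from above and from below.

Let $\Delta\cong\Yo$ be the diagonal in $P$. It is closed, has codimension $d+1$, and lies in the smooth open set $\Yo\times\Yo$. By injectivity, $P\setminus\Delta=\{(y,y')\mid y\neq y'\}$ is the union of the $m$ affine open subsets $\{f_i(y)\neq f_i(y')\}$ of $Y\times Y$. Its dimension is $2d+2$, so $\HH^q(P\setminus\Delta)=0$ by (A). Then (G) gives a surjection $\HH^m(\Delta)\to\HH^q(P)$, and so
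\[\dim\HH^q(P)\ls b\,.\]

On the other hand, $P$ is the union of the open sets $\Yo\times Y$ and $Y\times\Yo$, which meet in $\Yo\times\Yo$. By Lemma~\ref{lem-cone}(2), neither has cohomology in degree $q-1\gs2d+2$. So Mayer-Vietoris gives an injection $\HH^{q-1}(\Yo\times\Yo)\to\HH^q(P)$. Since $q-1=m+(2d+1)$ and $m\neq 2d+1$, formula (K) shows that its source contains
\[\big(\HH^m(\Yo)\otimes\HH^{2d+1}(\Yo)\big)\oplus\big(\HH^{2d+1}(\Yo)\otimes\HH^m(\Yo)\big)\,.\]
By Lemma~\ref{lem-cone}(1) this space has dimension $2b$. Therefore $2b\ls\dim\HH^q(P)\ls b$, and $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The cone $Y$ has an injective morphism to $\Aff^m$ for every $m\gs s$. So by Theorem~\ref{thm-key}, if $1\ls m\ls 2d$ and $\HH^m(\Yo)\neq0$, then $s\gs m+1$.

If $\gcd(a_1,\dots,a_r)$ is not a power of $p$, choose $\ell\neq\chara\kk$ dividing it. The map $\Lambda^r\to\Lambda$ in Proposition~\ref{prop-SV} is then zero, so $\HH^{2d}(\Yo)\neq0$. This proves (\ref{main-4}).

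If $r\gs2$, that map has a nonzero kernel for any choice of $\ell$, so $\HH^{2d-1}(\Yo)\neq0$. This proves (\ref{main-5}).

The lower bounds in (\ref{main-1}) and (\ref{main-2}) are special cases of (\ref{main-4}) and (\ref{main-5}), respectively. Proposition~\ref{prop-upper} supplies the matching upper bounds, as well as (\ref{main-3}).
\end{proof}

\end{document}
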